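\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\title[Negative virial coefficients for monomer-dimer systems]{Growth and sign changes for the virial coefficients of monomer-dimer systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Butera, Federbush and Pernici conjectured that the monomer-dimer model on an infinite regular lattice has only positive virial coefficients, and that its entropy series has only positive coefficients if the lattice is bipartite. We disprove both conjectures. In every dimension, we find a vertex-transitive bipartite lattice for which both series have exponentially large coefficients of each sign. We also give explicit counterexamples of degree four in dimensions one, two and three.
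\end{abstract}

\maketitle

\section{Introduction}

The partition function of the monomer-dimer model on a finite graph $G$ is
\begin{equation*}
Z(G,z):=\sum_{M} z^{|M|},
\end{equation*}
where $M$ runs over the matchings of $G$. By a \emph{lattice} of dimension $d\geq 1$ and degree $r$, we mean a connected $r$-regular simple graph $\Lambda$ on which $\mathbb{Z}^d$ acts freely by automorphisms with finitely many orbits. Its pressure and its density of covered sites are
\begin{equation*}
\Pi(z):=\lim_{G\uparrow\Lambda}\frac{\log Z(G,z)}{|V(G)|},\qquad p(z):=2z\Pi'(z),
\end{equation*}
the limit being taken along boxes. Heilmann and Lieb \cite{HL} proved that these functions are analytic away from a ray on the negative real axis. As $p(z)=rz+O(z^2)$, one can eliminate $z$. This gives the \emph{virial series}
\begin{equation}\label{virial}
\Pi=P(p)=:\frac{p}{2}+\sum_{k=2}^{\infty}m_kp^k.
\end{equation}
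Following Federbush and Friedland \cite{FF}, the entropy $\lambda:=\Pi-\frac{p}{2}\log z$ is written as
\begin{equation*}
\lambda(p)=:\frac12\Bigl(p\log \frac{r}{p}-2(1-p)\log(1-p)-p\Bigr)+\sum_{k=2}^{\infty}a_kp^k.
\end{equation*}
Since $P=\lambda-p\lambda'$, the two sequences are related by
\begin{equation}\label{ma}
m_k=\frac1k-(k-1)a_k.
\end{equation}

Butera, Federbush and Pernici \cite{BFP1,BFP3} found that $a_k$ and $m_k$ are positive for $k\leq 20$ on every hypercubic lattice. They also observed that all virial coefficients known for other lattices are positive. This led them to two conjectures:
\begin{enumerate}
\item[(V)] on an infinite regular lattice, $m_k>0$ for all $k\geq 2$ \cite{BFP3};
\item[(E)] on an infinite regular bipartite lattice, $a_k>0$ for all $k\geq 2$ \cite{BFP1,BFP2}.
\end{enumerate}
In the direction of (E), Csikv\'ari \cite{Cs} showed that for vertex-transitive bipartite graphs, the difference between $\lambda(p)$ and the entropy of the $r$-regular tree is increasing. Finite graphs can have negative coefficients (see the discussion in \cite{Cs}; one checks directly that $m_6<0$ for $K_4$). To our knowledge, no connected infinite example was known.

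Here we show that (V) and (E) fail in every dimension. Let $R$ be the radius of convergence of (\ref{virial}), and put $x^{\pm}:=\max(\pm x,0)$ for real $x$.

\begin{theorem}\label{main}
There are absolute constants $n_0$ and $c_0>0$ with the following property. Let $n\geq n_0$, and let $\Lambda$ be a lattice of degree $r\leq n+n^{1/4}$ which has a disjoint union of complete bipartite graphs $K_{n,n}$ as a spanning subgraph. Then $R\leq 1-c_0n^{-1/3}$ and, for both choices of sign,
\begin{equation}\label{growth}
\limsup_{k\to\infty}\,(m_k^{\pm})^{1/k}=\limsup_{k\to\infty}\,(a_k^{\pm})^{1/k}=\frac1R>1.
\end{equation}
In particular, each of the sequences $(m_k)$ and $(a_k)$ has infinitely many negative terms.
\end{theorem}

The idea is that $p(z)$ has a non-real critical point, near the end of the Heilmann--Lieb ray, which can be reached from $z=0$ while keeping $|p|<1$. We locate it by a scaling limit in which the Airy function appears. Complex critical points produce sign changes in a similar way in Gerber and Fisher's work on the spherical model \cite{GF}.

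Theorem \ref{main} is proved in Section 2. Section 3 applies it to Cayley graphs of every dimension (Corollary \ref{alld}) and then treats three lattices of degree four. For the square and diamond lattices with their sites replaced by tetrahedra, we show that $m_{15}<0$ (Proposition \ref{tetra}). For an edge-transitive bipartite strip, we determine the asymptotic behavior of $m_k$ (Proposition \ref{strip}). Section 4 concerns another normalization of the entropy and the cases which remain open. These include the hypercubic lattices $\mathbb{Z}^d$ themselves, for $d\geq 2$.

\section{Proof of Theorem \ref{main}}

We first recall the spectral description of $p(z)$. For a rooted tree $T$ of bounded degree, let
\begin{equation*}
g_T(x):=\sum_{j=0}^{\infty}w_jx^{-j-1},
\end{equation*}
where $w_j$ counts the closed walks of length $j$ at the root. If $T_1,\dotsc,T_\ell$ are the subtrees at the children of the root, then
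\begin{equation}\label{rec}
g_T(x)=\frac{1}{x-g_{T_1}(x)-\cdots-g_{T_\ell}(x)}.
\end{equation}
The \emph{path tree} $T(G,v)$ has as vertices the self-avoiding paths in $G$ which start at $v$, each joined to its one-step extensions. For finite $G$, Godsil \cite{Go} proved that
\begin{equation}\label{godsil}
\frac{Z(G-v,z)}{Z(G,z)}=x\,g_{T(G,v)}(x),\qquad z=-x^{-2}.
\end{equation}
Passing to the limit (see \cite{ACH}), one finds that for a lattice, $1-p(-x^{-2})$ is the average of $x\,g_{T(\Lambda,v)}(x)$ over the orbits of vertices $v$. Moreover,
\begin{equation}\label{stieltjes}
p(z)=\int\frac{zt}{1+zt}\,d\rho(t)
\end{equation}
for a probability measure $\rho$ on $[0,4(r-1)]$.

Since $P'(p)=\frac{p}{2}\,\frac{d\log z}{dp}$, the local inverse of $p(z)$ at the origin is
\begin{equation}\label{inverse}
\hat z(p)=\frac{p}{r}\exp\Bigl(\sum_{k=2}^{\infty}\frac{2k\,m_k}{k-1}\,p^{k-1}\Bigr).
\end{equation}
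Thus $\hat z$ is holomorphic in the whole disc $|p|<R$. We need three lemmas.

\begin{lemma}\label{signs}
Assume that $p(z)\to1$ as $z\to+\infty$. Then $P$ continues analytically along $[0,1)$. If also $R<1$, then (\ref{growth}) holds.
\end{lemma}

\begin{proof}
By (\ref{stieltjes}), $p'(z)>0$ for $z\geq 0$. Hence $p$ maps $[0,\infty)$ onto $[0,1)$ with an analytic inverse, which gives the first claim.

Now let $R<1$. Suppose that $Q(p):=\sum m_k^-p^k$ has radius of convergence greater than $R$. Then $P+Q$ has non-negative coefficients and radius $R$, so it is singular at $p=R$ by Pringsheim's theorem. This contradicts the first claim. The same argument applies to $m_k^+$. The statement for $a_k$ follows from (\ref{ma}), as $1/R>1$.
\end{proof}

Write $g_n$ for $g_T$ when $T$ is the path tree of $K_{n,n}$. Each vertex of this tree has at most $n$ children, so (\ref{rec}) gives, by induction from the leaves,
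\begin{equation}\label{crude}
0<g_n(x)\leq \frac{2}{x}\leq\frac{1}{\sqrt n}\qquad\text{for } x\geq 2\sqrt n.
\end{equation}

\begin{lemma}\label{compare}
Let $\Lambda$ be as in Theorem \ref{main} and put $\delta:=(r-n)/\sqrt n$. For every vertex $v$ and all $x\geq 2\sqrt n+\delta$, we have
\begin{equation*}
g_n(x)\leq g_{T(\Lambda,v)}(x)\leq g_n(x-\delta).
\end{equation*}
\end{lemma}

\begin{proof}
The lower bound holds because $T(\Lambda,v)$ contains the path tree of $K_{n,n}$ as a rooted subtree.

For the upper bound, monotone convergence allows us to truncate $T(\Lambda,v)$ at a finite depth. Call an edge of $\Lambda$ \emph{external} if it is not in one of the given copies of $K_{n,n}$, and use the same word for the corresponding edges of the tree. Deleting the external edges cuts the tree into rooted pieces. Each piece is isomorphic to a rooted subtree of the path tree of $K_{n,n}$.

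We show, working upwards through the pieces, that (\ref{rec}) has positive denominators and takes a value at most $g_n(x-\delta)$ at the root of each piece. Suppose this is known for all pieces below a piece $S$. A vertex of $S$ has at most $r-n$ children along external edges, and each of these contributes at most $n^{-1/2}$ by (\ref{crude}). Together they reduce $x$ in (\ref{rec}) by at most $\delta$. The right-hand side of (\ref{rec}) is decreasing in $x$ and increasing in each $g_{T_i}$. So the values on $S$ are positive and bounded by the corresponding values on the path tree of $K_{n,n}$ at the point $x-\delta$.
\end{proof}

\begin{lemma}\label{airy}
Let $f:=-\Ai'/\Ai$. There is a point $s_0$ in the upper half-plane, with $|s_0|>1$ and $f'(s_0)=0$, such that $\re f>0$ on the arc
\begin{equation*}
\Gamma:=\{s:|s|=|s_0|,\ 0\leq\arg s\leq\arg s_0\}.
\end{equation*}
\end{lemma}

\begin{proof}
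The Airy equation gives $f'=f^2-s$. Put $\xi:=\frac23s^{3/2}$. We use the classical expansions of $\Ai$ and $\Ai'$ as $|s|\to\infty$ \cite[Section 9.7]{DLMF}. For $0\leq\arg s\leq 5\pi/6$, they give $f(s)\sim\sqrt s$. For $5\pi/6\leq\arg s\leq\pi$, they read
\begin{align*}
2\sqrt\pi\,s^{1/4}e^{\xi}\Ai(s)&=1-\frac{5}{72\xi}+ie^{2\xi}+O\bigl(|\xi|^{-2}+|e^{2\xi}/\xi|\bigr),\\
-2\sqrt\pi\,s^{-1/4}e^{\xi}\Ai'(s)&=1+\frac{7}{72\xi}-ie^{2\xi}+O\bigl(|\xi|^{-2}+|e^{2\xi}/\xi|\bigr).
\end{align*}
In the part of the latter sector where $e^{2\xi}=O(1/|\xi|)$, we therefore have
\begin{equation}\label{fasy}
\frac{f(s)}{\sqrt s}=1+\frac{1}{6\xi}-2ie^{2\xi}+O(|\xi|^{-2}).
\end{equation}

For a large integer $j$ and $|w|\leq1$, take
\begin{equation*}
\xi=-i\pi j-\tfrac12\log(12\pi j)+w,\qquad \tfrac{5\pi}{4}<\arg\xi<\tfrac{3\pi}{2}.
\end{equation*}
By (\ref{fasy}), $6\xi\,(f(s)/\sqrt s-1)$ tends to $1-e^{2w}$ uniformly as $j\to\infty$. By Hurwitz's theorem, it has a zero $w_j\to0$. At the corresponding point $s_j$, we have $f(s_j)=\sqrt{s_j}$ and so $f'(s_j)=0$.

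Now consider the arc from $|s_j|$ to $s_j$. Where $\arg s\leq5\pi/6$, the relation $f(s)\sim\sqrt s$ gives $\re f>0$ for large $j$. On the rest of the arc, $\re\xi$ increases with $\arg s$, so $e^{2\xi}=O(1/j)$. There (\ref{fasy}) gives $f(s)=\sqrt s\,(1+O(1/j))$, while
\begin{equation*}
0\leq\arg\sqrt s\leq\arg\sqrt{s_j}=\frac\pi2-(1+o(1))\frac{\log j}{6\pi j}.
\end{equation*}
Thus $\re f>0$ on the whole arc once $j$ is large, and we take $s_0=s_j$ for one such $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Lambda$ run through any sequence of lattices as in the statement, with $n\to\infty$. It suffices to prove the conclusion for all large $n$, with a constant $c_0$ which does not depend on the sequence. We set
\begin{equation}\label{scale}
-\frac1z=x^2=y=4n+2+2(2n)^{1/3}s,\qquad \varepsilon:=2(2n)^{-1/3}.
\end{equation}

We begin with $K_{n,n}$. Its partition function is
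\begin{equation*}
\sum_{k=0}^n\binom nk^2k!\,z^k=n!\,z^nL_n(y),
\end{equation*}
where $L_n$ is the Laguerre polynomial. By (\ref{godsil}) and vertex-transitivity, it follows that $x\,g_n(x)=yL_n'(y)/(nL_n(y))$. The Plancherel--Rotach formula \cite[Theorem 8.22.8]{Sz} states that
\begin{equation*}
(-1)^n(2n)^{1/3}e^{-y/2}L_n(y)\longrightarrow\Ai(s)
\end{equation*}
locally uniformly for complex $s$. Taking logarithmic derivatives, we obtain
\begin{equation}\label{edge}
x\,g_n(x)=2-\varepsilon\bigl(f(s)+o(1)\bigr)
\end{equation}
locally uniformly for $s>0$.

Next, we transfer this to $\Lambda$. For fixed $s>0$ and large $n$, we have $x\geq2\sqrt n+\delta$. Replacing $x$ by $x-\delta$ changes $y$ by $O(n^{1/4})$, and hence $s$ by $o(1)$. Also, $x/(x-\delta)=1+o(\varepsilon)$. So Lemma \ref{compare} and (\ref{edge}) imply that
\begin{equation}\label{real}
F_n(s):=\frac{1+p(z)}{\varepsilon}\longrightarrow f(s)\qquad\text{for every } s>0.
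\end{equation}

We now pass to complex $s$. By (\ref{stieltjes}), $p(z)=\int t\,(t-y)^{-1}d\rho(t)$. For large $n$, the support of $\rho$ corresponds under (\ref{scale}) to a subset of $(-\infty,\frac12]$. Hence $F_n$ is holomorphic on $\Omega:=\mathbb{C}\setminus(-\infty,\frac12]$, and
\begin{equation*}
F_n(s)-F_n(1)=\int\frac{s-1}{(s-t)(1-t)}\,d\nu_n(t)
\end{equation*}
for a positive measure $\nu_n$ on $(-\infty,\frac12]$. For $s$ in a compact subset of $\Omega$ and $t\leq\frac12$, the ratio $(2-t)/|s-t|$ is bounded. Thus
\begin{equation*}
|F_n(s)-F_n(1)|\leq C\,\bigl(F_n(2)-F_n(1)\bigr),
\end{equation*}
which is bounded by (\ref{real}). By Vitali's theorem, $F_n\to f$ locally uniformly on $\Omega$.

Take $s_0$ and $\Gamma$ from Lemma \ref{airy}. Fix a closed disc $B\subset\Omega$ centered at $s_0$ and $\kappa>0$ such that $\re f\geq2\kappa$ on $\Gamma\cup B$. For large $n$, Hurwitz's theorem gives a zero of $F_n'$ in $B$, and
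\begin{equation}\label{inside}
|p(z)|=|1-\varepsilon F_n(s)|\leq1-\kappa\varepsilon
\end{equation}
on $\Gamma\cup B$. As $s$ increases from $|s_0|$ to $+\infty$, both $z$ and $p(z)$ increase to $0$, so (\ref{inside}) holds on this ray too. We have found a connected set in the $z$-plane, on which $p$ is holomorphic and satisfies (\ref{inside}), containing both $0$ and a point $z_0$ with $p'(z_0)=0$.

Suppose that $R>1-\kappa\varepsilon$. By (\ref{inverse}), the identity $\hat z(p(z))=z$ then continues analytically from $0$ to a neighborhood of $z_0$. Differentiating at $z_0$ gives $0=1$. Hence $R\leq1-\kappa\varepsilon$, which is the required bound.

Finally, the union of the copies of $K_{n,n}$ which meet a box has a perfect matching, and it differs from the box by a boundary layer of bounded width. Thus $\Pi(z)\geq\frac12\log z$. As $p=2z\Pi'$ is increasing and at most $1$, it tends to $1$ as $z\to+\infty$. Lemma \ref{signs} now yields (\ref{growth}).
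\end{proof}

\section{Examples}

The first example is an application of Theorem \ref{main}. The other two show that large degree is not needed.

\subsection{Cayley graphs in every dimension}
The Cartesian product $\mathbb{Z}^d\,\square\,K_{n,n}$ is the Cayley graph of $\mathbb{Z}^d\times\mathbb{Z}/2n\mathbb{Z}$ with generators $(\pm e_i,0)$ and $(0,j)$, $j$ odd. It is a bipartite lattice of dimension $d$ and degree $n+2d$. Theorem \ref{main} therefore gives the following.

\begin{corollary}\label{alld}
Let $d\geq1$ and $n\geq\max(n_0,16d^4)$. The vertex-transitive bipartite lattice $\mathbb{Z}^d\,\square\,K_{n,n}$ satisfies (\ref{growth}). Thus (V) and (E) are false in every dimension.
\end{corollary}

\subsection{Lattices of tetrahedra}
For a $4$-regular graph $H$, form $H^{\triangle}$ by replacing each vertex with a copy of $K_4$ and attaching the four incident edges to its four corners. This graph is again $4$-regular. If $H$ is the square or the diamond lattice, then $H^\triangle$ is vertex-transitive, because the automorphisms of $H$ act transitively on directed edges. In the diamond case, $H^\triangle$ is the crystal structure known as T-carbon.

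\begin{proposition}\label{tetra}
The lattice $H^\triangle$ has
\begin{equation*}
30\cdot2^{32}\,m_{15}=
\begin{cases}
-5632688861&\text{if $H$ is the square lattice,}\\
-5643138461&\text{if $H$ is the diamond lattice.}
\end{cases}
\end{equation*}
\end{proposition}

\begin{proof}
We expand about the solution on a tree of tetrahedra. This is an instance of the loop expansions of Nagle \cite{Na} and of Chertkov and Chernyak \cite{CC}, which we derive in the form needed. Write $Z_j(z):=Z(K_j,z)$, so that
\begin{equation*}
Z_0=Z_1=1,\quad Z_2=1+z,\quad Z_3=1+3z,\quad Z_4=1+6z+3z^2.
\end{equation*}
For small $u>0$, define $c,y,\theta,q,z,\eta$, with $\theta=u+O(u^2)$, by
\begin{gather*}
c=1-\frac{Z_3(u)}{Z_4(u)},\qquad y=u(1-c)^2=\theta(1-\theta),\qquad q=c+\theta,\\
z=\frac{y}{(1-q)^2},\qquad\eta=\frac{1-q}{1-c}.
\end{gather*}
Then $z=u+O(u^2)$, and
\begin{equation}\label{rel}
u=z\eta^2,\qquad \theta=(1-c)(1-\eta),\qquad z=\Bigl(\frac{1-\eta}{\eta}\Bigr)^2\,\frac{1-\theta}{\theta}.
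\end{equation}

Choose a random matching of $K_4$ with activity $u$, and mark each uncovered corner independently with probability $1-\eta$. Let $\omega_1,\dotsc,\omega_4$ be the indicators of the marks. By (\ref{rel}), a given set of $j$ corners is the marked set with probability
\begin{equation}\label{marked}
\frac{\eta^4}{Z_4(u)}\Bigl(\frac{1-\eta}{\eta}\Bigr)^jZ_{4-j}(z).
\end{equation}
Also $\mathbb{E}(\omega_1\cdots\omega_j)=(1-\eta)^jZ_{4-j}(u)/Z_4(u)$. So the centered moments $\kappa_j:=\mathbb{E}\prod_{i\leq j}(\omega_i-\theta)$ satisfy
\begin{equation}\label{kappa}
\kappa_0=1,\quad\kappa_1=0,\quad\kappa_2=y\tau,\quad\kappa_3=6u^5+O(u^6),\quad\kappa_4=O(u^6),
\end{equation}
where
\begin{equation*}
\tau:=\frac{c-3y}{3(1-\theta)^2}=u^2+O(u^3).
\end{equation*}

Any given Taylor coefficient of $\Pi$ can be computed on a large torus quotient of $H$, say with $N$ vertices and edge set $E$. Sorting matchings by their intersection $S$ with $E$ gives
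\begin{equation*}
Z(H^\triangle,z)=\sum_{S\subseteq E}z^{|S|}\prod_vZ_{4-\deg_S v}(z).
\end{equation*}
Mark all tetrahedra independently. For the marks $\omega,\omega'$ at the two ends of an edge in $E$, we have
\begin{equation*}
\frac{\omega\omega'}{\theta}+\frac{(1-\omega)(1-\omega')}{1-\theta}=1+\frac{(\omega-\theta)(\omega'-\theta)}{y}.
\end{equation*}
Multiply these identities over $E$ and take expectations. By (\ref{rel}) and (\ref{marked}), the result is
\begin{equation}\label{loop}
Z(H^\triangle,z)=\Bigl(\frac{Z_4(u)(1-\theta)^2}{\eta^4}\Bigr)^{N}\sum_{F\subseteq E}y^{-|F|}\prod_v\kappa_{\deg_Fv}.
\end{equation}

Write $\Pi=\Pi_0+\Pi_1$ according to the two factors in (\ref{loop}). Since $uZ_4'(u)/Z_4(u)=2c$, the relations (\ref{rel}) give
\begin{equation*}
4\,d\Pi_0=2c\,d\log z-4(1-c)\,d\log\eta-\frac{2\,d\theta}{1-\theta}=2q\,d\log z.
\end{equation*}
Thus $q$ is the density which belongs to $\Pi_0$.

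By (\ref{kappa}), the term of $F$ in (\ref{loop}) is $O(u^{2|F|})$, and it vanishes if $F$ has a vertex of degree one. So modulo $u^{16}$ we need only the non-empty subgraphs with at most seven edges and no such vertex. Their terms are $O(u^8)$, so they enter the logarithm linearly. In the diamond lattice, they are the hexagons, of which there are two per vertex. In the square lattice, there are per vertex one square, two hexagons, and two hexagons with a chord. Hence, modulo $u^{16}$,
\begin{equation}\label{pi1}
\Pi_1=
\begin{cases}
\frac14\tau^4+\frac12\tau^6+18u^{15}&\text{(square),}\\
\frac12\tau^6&\text{(diamond).}
\end{cases}
\end{equation}

The entropy $\lambda(p)$ is the stationary value of $\Pi-\frac p2\log z$ as a function of $z$. Let $\lambda_0$ and $m_k^0$ be the entropy and virial coefficients of $\Pi_0$, and put $D:=z\,d/dz$. As $D^2\Pi_0=2z+O(z^2)$ and $\Pi_1=O(z^8)$, adding $\Pi_1$ moves the stationary point by $O(p^7)$ in the variable $\log z$. Taylor expansion gives
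\begin{equation}\label{legendre}
\lambda(p)-\lambda_0(p)=\Bigl(\Pi_1-\frac{(D\Pi_1)^2}{2D^2\Pi_0}\Bigr)\Big|_{q=p}+O(p^{22}),
\end{equation}
and we have $m_{15}=m_{15}^0-14\,[p^{15}](\lambda-\lambda_0)$.

It remains to expand in $X:=q/8$. Eliminating $u$ from the definitions of $c$ and $y$ gives
\begin{equation*}
c(1-c)^3=3(1-c)(1-2c)y+3y^2.
\end{equation*}
Substitute $y=\theta(1-\theta)$, $c=8X-\theta$ and $\theta=2X+12X^3V$. The equation becomes
\begin{multline*}
(1-18X+126X^2-336X^3)V=1-10X-36X^3(1-11X+28X^2)V^2\\
+216X^6(1-8X)V^3+864X^9V^4,
\end{multline*}
which determines the coefficients of $V=\sum V_kX^k$ recursively. Define
\begin{equation*}
\frac{X}{\theta}\frac{d\theta}{dX}=:1+\sum_{k\geq1}\alpha_kX^k,\qquad\frac{X}{1-\theta}\frac{d\theta}{dX}=:\sum_{k\geq1}\beta_kX^k.
\end{equation*}
Table \ref{coeffs} lists the values which we need.

\begin{table}[ht]
\begin{tabular}{|r|r|r|r|}\hline
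$k$&$V_k$&$\alpha_k$&$\beta_k$\\ \hline
0&$1$&&\\
1&$8$&$0$&$2$\\
2&$18$&$12$&$4$\\
3&$-384$&$144$&$44$\\
4&$-6672$&$360$&$496$\\
5&$-63936$&$-12960$&$2312$\\
6&$-398232$&$-250560$&$-21680$\\
7&$-951552$&$-2612736$&$-601984$\\
8&$13417488$&$-16216416$&$-7435520$\\
9&$216998784$&$-11083392$&$-59868640$\\
10&$1577446272$&$1123284672$&$-261164096$\\
11&$1982029824$&$14903564544$&$971004608$\\
12&$-112779800064$&$88814237184$&$31227897088$\\
13&&$-281746003968$&$303765185024$\\
14&&$-13522797103104$&$1051900668928$\\ \hline
\end{tabular}
\medskip
\caption{\label{coeffs} The coefficients $V_k$, $\alpha_k$ and $\beta_k$}
\end{table}

From $2\,d\Pi_0/dq=q\,d\log z/dq$ and $z=\theta(1-\theta)/(1-q)^2$, we get
\begin{equation}\label{tree}
30\,m_{15}^0=2+\frac{\alpha_{14}-\beta_{14}}{8^{14}}=-\frac{5643168701}{2^{32}}.
\end{equation}
Furthermore, $u=2X+O(X^2)$ and $\tau=(\theta^2-16X^3V)/(1-\theta)^2$, so that
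\begin{equation*}
\frac{\tau}{4X^2}=1-24X^2-48X^3+1836X^4+29664X^5+275760X^6+1684800X^7+\cdots.
\end{equation*}
This gives $[X^{15}]\frac14\tau^4=-204374016$ and $[X^{15}]\frac12\tau^6=-589824$.

In the diamond case, (\ref{pi1}) shows that the coefficient of $X^{15}$ in (\ref{legendre}) is $-589824$. In the square case, $(D\Pi_1)^2/(2D^2\Pi_0)=u^{15}+O(u^{16})$, and the coefficient is
\begin{equation*}
-204374016-589824+(18-1)\,2^{15}=-204406784.
\end{equation*}
The resulting corrections to (\ref{tree}) are $30240/2^{32}$ and $10479840/2^{32}$, respectively.
\end{proof}

\subsection{An edge-transitive strip}
Let $\Sigma$ have vertex set $\mathbb{Z}\times\{0,1\}$, with $(i,a)$ adjacent to $(j,b)$ whenever $|i-j|=1$. This is the quotient of the square lattice by the translation $(2,-2)$. It is a bipartite lattice of degree four which is both vertex-transitive and edge-transitive.

\begin{proposition}\label{strip}
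For $\Sigma$, there are real constants $C>0$ and $\psi$ such that
\begin{equation}\label{stripasy}
m_k=\frac{C}{R^{k}k^{3/2}}\Bigl(\cos(k\varphi+\psi)+O\Bigl(\frac1k\Bigr)\Bigr)
\end{equation}
as $k\to\infty$, where $R\approx0.996$ and $\varphi\approx1.224$. Consequently, $m_k$ and $a_k$ each take both signs on sets of positive lower density.
\end{proposition}

\begin{proof}
Record the number of dimers between each pair of consecutive layers. This shows that $\mu:=e^{2\Pi}$ is the largest eigenvalue of
\begin{equation*}
\begin{pmatrix}1&2z&z^2\\2&2z&0\\2&0&0\end{pmatrix}.
\end{equation*}
Hence $\mu^3-(1+2z)\mu^2-2z(1+z)\mu+4z^3=0$. In terms of $s:=2z/\mu$, we find
\begin{equation}\label{param}
\mu=\frac{2(1+s)}{(1-s)(2-s^2)},\qquad \frac{1+p}{1-p}=W(s):=\frac{4s}{1-s^2}+\frac{8}{2-s^2}-3.
\end{equation}
So $p$ is a rational function of $s$, and $|p|<1$ exactly when $\re W>0$.

We first prove that $R<1$. Parametrize the circle with diameter $[-\frac54,0]$ by $1/s=(-4\pm i\sqrt T)/5$, $T\geq0$. On this circle,
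\begin{align*}
\re W&=1-\frac{90}{T+81}+\frac{10}{T+1}+\frac{100(7-2T)}{4T^2+228T+49}\\
&=\frac{4T(T+67)(T-29)^2+189T^2-1462T+95949}{(T+1)(T+81)(4T^2+228T+49)}.
\end{align*}
This is positive, because $189T^2-1462T+95949$ has negative discriminant. On the interval $(-\sqrt2,-1)$, which contains $-\frac54$, the function $W$ is positive and tends to $+\infty$ at both ends. So it has a critical point there. Thus the component of $\{s:|p(s)|<1\}$ containing $0$ contains a critical point of $p$. By (\ref{inverse}), the local inverse $s(p)=2\hat z(p)e^{-2P(p)}$ is holomorphic for $|p|<R$. As in the proof of Theorem \ref{main}, it follows that $R<1$.

The points $s=\pm1,\pm\sqrt2$ and $s=\infty$ correspond to $p=1$ and $p=2$, respectively. By (\ref{param}), every singularity of $P$ on $|p|=R$ is therefore a branch point of $s(p)$, and so a critical value of $p(s)$. The critical points are the roots of
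\begin{equation*}
s^6+4s^5-3s^4-8s^3+4s+4.
\end{equation*}
These roots are simple, and are listed in Table \ref{crit}.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|}\hline
$s$&$-4.273$&$-1.190$&$1.172\pm0.203i$&$-0.440\pm0.602i$\\ \hline
$W(s)$&$-2.50$&$22.1$&$-0.8\pm11.5i$&$0.006\pm1.425i$\\ \hline
\end{tabular}
\medskip
\caption{\label{crit} Approximate critical points and values of $W$}
\end{table}

The first and third columns have $|p|>1$. The second has $0<p<1$, and is excluded by Lemma \ref{signs}, which applies because any even number of consecutive layers has a perfect matching. As $P$ has real coefficients, its singularities on $|p|=R$ are exactly the two values $Re^{\pm i\varphi}$ given by the last column. At these points $d^2p/ds^2\neq0$ and $dP/ds=(W-1)/(4s)\neq0$, so both are square-root singularities. Singularity analysis \cite[Theorem VI.5]{FS} gives (\ref{stripasy}). The last assertion follows from $0<\varphi<\pi$, $R<1$ and (\ref{ma}).
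\end{proof}

\section{Other expansions and conjectures}

One may also measure the entropy against that of the $r$-regular tree, as in \cite{Cs}. The resulting gap function is
\begin{multline*}
\lambda(p)-\frac12\Bigl(p\log\frac rp+(r-p)\log\Bigl(1-\frac pr\Bigr)-2(1-p)\log(1-p)\Bigr)\\
=\sum_{k=2}^{\infty}\Bigl(a_k-\frac{r^{1-k}}{2k(k-1)}\Bigr)p^k.
\end{multline*}
For the lattices in Corollary \ref{alld} and Proposition \ref{strip}, infinitely many of these coefficients are negative. Hence Csikv\'ari's monotonicity theorem does not extend to derivatives of all orders, even on connected infinite lattices.

Proposition \ref{tetra} exhibits a single negative coefficient. Numerically, the series which belongs to $\Pi_0$ has a pair of branch points near $q=0.59\pm0.53i$, well inside the unit disc, and the corrections from $\Pi_1$ which we computed are small. This suggests the following.

\begin{conjecture}
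Both lattices in Proposition \ref{tetra} have $R<1$, and so satisfy (\ref{growth}).
\end{conjecture}

Our results do not decide (V) or (E) for $\mathbb{Z}^d$ with $d\geq2$. More generally, we do not know whether they can fail on an edge-transitive lattice of dimension at least two. By Corollary \ref{alld} and Proposition \ref{strip}, neither of these two restrictions is sufficient by itself.

\end{document}
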